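# A short proof of Balan's existence theorem for linear SPDEs with fractional noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balan determined when the linear parabolic and hyperbolic equations with a Lévy generator, driven by Gaussian noise that is fractional in time with index $H>1/2$, have random field solutions. We derive both criteria, and the uniform two-sided estimates behind them, from one elementary lemma on integrals over sliding windows. The same argument gives a necessary and sufficient condition for the parabolic equation with an arbitrary Lévy generator, without Balan's sector assumption.

## 1. Setting and results

### 1.1 Setting

Fix $H\in(1/2,1)$ and a symmetric tempered measure $\mu$ on $\mathbb R^d$. Let $\mathcal L$ generate a Lévy process $X$ with $Ee^{-i\xi\cdot X_t}=e^{-t\Psi(\xi)}$. Then $\Psi$ is continuous, $\operatorname{Re}\Psi\ge0$, and $\Psi(-\xi)=\overline{\Psi(\xi)}$. Consider, with zero initial data,

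$$
\text{(P)}\quad \partial_tu=\mathcal Lu+\dot W,
\qquad\qquad
\text{(Hyp)}\quad \partial_t^2u=\mathcal Lu+\dot W .
$$

The noise is fractional in time with index $H$ and has spatial spectral measure $\mu$. For (Hyp) we assume, as in [1], that $\Psi$ is real.

We recall the definitions of [1], which follow [7], writing each integrand through its spatial Fourier transform. For bounded measurable $g:\mathbb R\to\mathbb C$ with compact support, put

$$
Q(g)=H(2H-1)\iint g(r)\overline{g(s)}\,|r-s|^{2H-2}\,dr\,ds .
$$

Let $\mathcal S$ be the real Schwartz space on $\mathbb R^d$. The noise $W$ is the isonormal Gaussian process on the completion $\mathcal H$ of the real span of the functions $1_{[0,a]}(s)\hat\psi(\xi)$, with $a>0$ and $\psi\in\mathcal S$, under the norm

$$
\|k\|^2=\int Q(k(\cdot,\xi))\,\mu(d\xi).
$$

Set

$$
g_\xi(s)=e^{-s\Psi(\xi)}\ \text{ for (P)},\qquad
g_\xi(s)=\frac{\sin\big(s\sqrt{\Psi(\xi)}\big)}{\sqrt{\Psi(\xi)}}\ \text{ for (Hyp)},
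\qquad N_t(\xi)=Q(g_\xi1_{[0,t]}),
$$

where the quotient means $s$ if $\Psi(\xi)=0$. The *weak solution* is

$$
u(t,\varphi)=W(k_{t,\varphi}),\qquad
k_{t,\varphi}(s,\xi)=1_{[0,t]}(s)\,g_\xi(t-s)\,\hat\varphi(\xi),\qquad \varphi\in\mathcal S .
$$

It is always defined; the appendix gives the routine check. Since $Q$ is invariant under $s\mapsto t-s$,

$$
E|u(t,\varphi)|^2=\int N_t\,|\hat\varphi|^2\,d\mu=:\|\varphi\|_t^2 .
$$

The equation has a *random field solution* if, for all $t>0$ and $x\in\mathbb R^d$, the point mass $\delta_x$ lies in the completion of $\mathcal S$ under $\|\cdot\|_t$. This means that $\|\varphi_n-\delta_x\|_t\to0$ for some $\varphi_n\in\mathcal S$, where $\hat\delta_x(\xi)=e^{-i\xi\cdot x}$. Then $u(t,x)$ is the $L^2$ limit of $u(t,\varphi_n)$.

### 1.2 Known results

The main result of [1] consists of its Theorems 3.1, 3.4, 4.3 and 4.5.

**Theorem A (Balan).**

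*(a) For (P), $N_t\le C_H(1/t+\operatorname{Re}\Psi)^{-2H}$ for all $t>0$, and a random field solution exists if*

$$
\int(1+\operatorname{Re}\Psi)^{-2H}\,d\mu<\infty. \tag{1}
$$

*(b) Suppose that the sector condition $|\operatorname{Im}\Psi|\le K\operatorname{Re}\Psi$ holds. Then for (P) also $N_t\ge c_{H,K}(1/t+\operatorname{Re}\Psi)^{-2H}$ with $c_{H,K}>0$, and (1) is necessary.*

*(c) For (Hyp), $N_t$ lies between two positive multiples, depending only on $H$, of $t\,(1/t^2+\Psi)^{-H-1/2}$. A random field solution exists if and only if*

$$
\int(1+\Psi)^{-H-1/2}\,d\mu<\infty. \tag{2}
$$

For noise that is white in time, the corresponding criteria are due to Dalang [6] and to Foondun, Khoshnevisan and Nualart [7]. The fractional case with $\mathcal L=\Delta$ is due to Balan and Tudor [3].

The proof in [1] treats the four bounds separately, and splits three of them into low and high frequencies. It uses the Hardy–Littlewood inequality in the form given by Mémin, Mishura and Valkeila, the spectral representation of $Q$, explicit Fourier transforms of truncated exponentials and sines, and Plancherel's theorem with tail estimates.

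Later work extends parts of Theorem A in other directions.

- Balan [2] treats fractional Laplacians and more general temporal covariances, including all $H\in(0,1)$, again by spectral methods.
- Hu, Liu and Tindel [9] treat the classical heat equation with a general temporal covariance, by integration by parts in time.
- Liu, Hu and Wang [10] give solvability conditions for the classical wave equation with fractional noise.
- Chen, Lee and Xia [4], and Alessa, Alshehri, Majdoub and Mliki [12], treat fractional Laplacians with a time derivative of order in $(0,2)$. The latter obtain two-sided bounds, uniform in time, by scaling to a single temporal profile. Their theorem excludes the wave equation.

These extensions concern real symbols. I know of no earlier proof of all of Theorem A that is simpler than the one in [1].

### 1.3 What is new

For $y\ge0$ write $m_t(y)=\min(t,1/y)$, with $m_t(0)=t$. Thus

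$$
\frac1{1/t+y}\le m_t(y)\le\frac2{1/t+y}. \tag{3}
$$

Define

$$
w_t=m_t(\operatorname{Re}\Psi)\,m_t(|\Psi|)^{2H-1}\ \text{ for (P)},\qquad
w_t=t\,m_t(\sqrt\Psi)^{2H+1}\ \text{ for (Hyp)}.
$$

**Theorem B.** *For both equations, and all $t>0$ and $\xi\in\mathbb R^d$,*

$$
\frac{1-H}{125}\,w_t(\xi)\le N_t(\xi)\le3\,w_t(\xi). \tag{4}
$$

*Equation (Hyp) has a random field solution if and only if (2) holds. For every Lévy exponent $\Psi$, equation (P) has a random field solution if and only if*

$$
\int\frac{d\mu}{(1+\operatorname{Re}\Psi)\,(1+|\Psi|)^{2H-1}}<\infty. \tag{5}
$$

The main contribution is the proof. One lemma gives all four bounds, using only Fubini's theorem and elementary calculus. It needs no Fourier analysis in time and no Hardy–Littlewood inequality.

Theorem B contains Theorem A, as Section 4 checks. To my knowledge, the parabolic estimate (4) and criterion (5) are new outside the sector condition. Section 4 also shows that (1) need not be necessary there. The potential-theoretic applications in [1, §§3.2–3.3] are separate from Theorem A and are not revisited.

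Two classical ideas enter the lemma. Writing a convex kernel as a mixture of triangular kernels is the idea behind Pólya's criterion [11]. The upper bound balances two estimates across scales, as in Hedberg's argument for Riesz potentials [8]. The form of (5) is suggested by the Gamma integral

$$
Q\big(e^{-z\,\cdot}1_{[0,\infty)}\big)=H\Gamma(2H)\,\frac{\operatorname{Re}(z^{1-2H})}{\operatorname{Re}z},\qquad \operatorname{Re}z>0,
$$

which is the stationary variance of the complex fractional Ornstein–Uhlenbeck process studied in [5]. The proof does not use this formula or any result of the cited papers.

## 2. The lemma

In the lemma, $L$ measures how long $g$ lasts, and $\ell$ is the time scale on which it varies.

**Lemma.** *Let $0<\ell\le L\le t$, and let $z\in\mathbb C$ satisfy $|z|\ell\le1$. Let $g$ solve $g''=z^2g$ on $[0,t]$ and vanish elsewhere. Put $M=\sup_I|\int_Ig|$, the supremum being over intervals. Suppose that*

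$$
|g|\le1,\qquad \int|g|\le L,\qquad M\le2\ell,\qquad \int_{L/4}^{3L/4}|g|^2\ge\frac L{112}. \tag{6}
$$

*Then*

$$
\frac{1-H}{125}\,L\ell^{2H-1}\le Q(g)\le H(3-2H)\,LM^{2H-1}\le3L\ell^{2H-1}. \tag{7}
$$

**Proof.** Let $S_h(x)=\int_{x-h/2}^{x+h/2}g$ be the integral of $g$ over the window of length $h$ centred at $x$. The centres of the windows containing both $r$ and $s$ form a set of measure $(h-|r-s|)_+$. Hence

$$
\int_{\mathbb R}|S_h(x)|^2\,dx=\iint g(r)\overline{g(s)}\,(h-|r-s|)_+\,dr\,ds .
$$

For $v>0$ we have

$$
\int_0^\infty(h-v)_+\,h^{2H-4}\,dh=\frac{v^{2H-2}}{(2-2H)(3-2H)} .
$$

Fubini's theorem applies because $Q(|g|)<\infty$, and gives

$$
Q(g)=\kappa\int_0^\infty h^{2H-4}\int_{\mathbb R}|S_h(x)|^2\,dx\,dh,
\qquad \kappa=H(2H-1)(2-2H)(3-2H). \tag{8}
$$

Below we use that $1\le H(3-2H)\le9/8$.

*Upper bound.* We have $|S_h|\le\min(h,M)$ and $\int|S_h|\le h\int|g|\le hL$. So (8) gives

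$$
Q(g)\le\kappa L\int_0^\infty\min(h,M)\,h^{2H-3}\,dh=H(3-2H)\,LM^{2H-1}\le3L\ell^{2H-1}.
$$

*Lower bound.* Let $h\le\ell/2$ and $x\in[L/4,3L/4]$, so that the window lies in $[0,t]$. For $0\le v\le h/2$,

$$
g(x+v)+g(x-v)=2g(x)\cosh(zv),
$$

since both sides solve the same differential equation in $v$ with the same initial data. Also $|zv|\le1/4$, so

$$
\operatorname{Re}\cosh(zv)=\cosh(v\operatorname{Re}z)\cos(v\operatorname{Im}z)\ge\cos\tfrac14\ge\tfrac{31}{32}.
$$

Integrating over $v\in[0,h/2]$ gives $|S_h(x)|\ge\frac{31}{32}h|g(x)|$. By the last condition in (6), $\int|S_h|^2\ge Lh^2/125$. Keeping only $h\le\ell/2$ in (8), we obtain

$$
Q(g)\ge\frac{\kappa L}{125}\int_0^{\ell/2}h^{2H-2}\,dh
=H(3-2H)\,2^{2-2H}\,\frac{1-H}{125}\,L\ell^{2H-1}
\ge\frac{1-H}{125}\,L\ell^{2H-1}.\qquad\blacksquare
$$

## 3. Proof of Theorem B

**The estimate for (P).** Take

$$
z=\Psi(\xi),\qquad L=m_t(\operatorname{Re}z),\qquad \ell=m_t(|z|),\qquad g(s)=e^{-zs}\,1_{[0,t]}(s).
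$$

Then $|g|\le1$, and direct integration gives $\int|g|\le L$ and $M\le\min(t,2/|z|)\le2\ell$. On $[0,L]$ we have $|g|\ge1/e$, so $\int_{L/4}^{3L/4}|g|^2\ge L/(2e^2)$. Thus (6) holds. Since $N_t(\xi)=Q(g)$, the lemma gives (4).

**The estimate for (Hyp).** Put $\omega=\sqrt{\Psi(\xi)}$. All terms of (4) are continuous in $\omega\ge0$, so we may assume $\omega>0$. Take

$$
z=i\omega,\qquad L=t,\qquad \ell=m_t(\omega),\qquad g(s)=\frac{\sin\omega s}{\omega\ell}\,1_{[0,t]}(s).
$$

Since $\omega\ell=\min(\omega t,1)$, we have $|g|\le1$ and $\int|g|\le L$. Since $\ell$ equals $t$ or $1/\omega$, we have $M\le\min\big(t,2/(\omega^2\ell)\big)\le2\ell$.

For the last condition in (6) we use

$$
\frac{|\sin y|}y\le1-\frac{\min(y,1)^2}7,\qquad y>0 .
$$

For $y\le1$ this follows from $\sin y\le y-y^3/6+y^5/120$. It extends to $y>1$ because $|\sin y|/y$ decreases on $[1,\pi]$ and is at most $1/\pi$ afterwards.

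With $y=\omega t/2$ we have $\omega\ell\le2\min(y,1)$, and therefore

$$
\int_{t/4}^{3t/4}|g|^2
=\frac t{4(\omega\ell)^2}\Big(1-\cos(2y)\,\frac{\sin y}y\Big)
\ge\frac{t\min(y,1)^2}{28(\omega\ell)^2}\ge\frac t{112}.
$$

Thus (6) holds. Since $N_t(\xi)=\ell^2Q(g)$, the lemma gives (4).

**Existence.** This step is the usual mollifier argument, as in [6] and [1]. If $\|\varphi_n-\delta_x\|_t\to0$ with $\varphi_n\in\mathcal S$, then $\int N_t\,d\mu=\|\delta_x\|_t^2$ is finite by the triangle inequality.

Conversely, suppose that $\int N_t\,d\mu<\infty$. Let $\varphi_n$ be the Gaussian with $\hat\varphi_n(\xi)=e^{-i\xi\cdot x-|\xi|^2/n}$. By dominated convergence,

$$
\|\varphi_n-\delta_x\|_t^2=\int\big(1-e^{-|\xi|^2/n}\big)^2N_t(\xi)\,\mu(d\xi)\longrightarrow0 .
$$

So a random field solution exists if and only if $\int N_t\,d\mu<\infty$ for every $t>0$. By (4) and (3), for each fixed $t$ the function $N_t$ lies between two positive multiples of the integrand in (5) for (P), and of the integrand in (2) for (Hyp). This proves both criteria. $\blacksquare$

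**Remark.** In the mild formulation of [3], a solution is required to satisfy $k_{t,\delta_x}\in\mathcal H$. The same argument gives the same criteria for that definition, because $\|k_{t,\delta_x}\|^2=\int N_t\,d\mu$ and $\|k_{t,\varphi_n}-k_{t,\delta_x}\|=\|\varphi_n-\delta_x\|_t$.

## 4. Theorem A and the sector condition

**Proof of Theorem A.**

(a) Since $|\Psi|\ge\operatorname{Re}\Psi$, condition (1) implies (5). Since $M\le\int|g|\le L$, inequalities (7) and (3) give

$$
N_t\le H(3-2H)\,4^H\,(1/t+\operatorname{Re}\Psi)^{-2H}. \tag{9}
$$

(b) The sector condition gives $|\Psi|\le(1+K)\operatorname{Re}\Psi$. Hence (5) implies (1), and (4) and (3) give

$$
N_t\ge\frac{1-H}{125}\,(1+K)^{1-2H}\,(1/t+\operatorname{Re}\Psi)^{-2H}.
$$

(c) For (Hyp), $w_t=t\,m_{t^2}(\Psi)^{H+1/2}$, so (4) and (3) give the bounds. The criterion is part of Theorem B. $\blacksquare$

**The explicit constant.** Theorem 3.1 of [1] states (a) with $C_H=e^2H^{2H}b_H^2$, where $b_H$ is a constant for which $Q(|g|)\le b_H^2\|g\|_{L^{1/H}}^2$. Taking $g=1_{[0,1]}$ shows that $b_H\ge1$. The inequality $y^{1/y}\le e^{1/e}$ at $y=2/H$ gives

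$$
H(3-2H)\,(2/H)^{2H}\le\tfrac98\,e^{4/e}<e^2 .
$$

So the constant in (9) is smaller than that of [1].

**The sector condition cannot be deleted from Theorem A(b).** Take

$$
d=1,\qquad H=\tfrac34,\qquad \Psi(\xi)=|\xi|^{1/2}+i\xi,\qquad \mu(d\xi)=|\xi|^{-1/8}\,d\xi .
$$

Here $X$ is a symmetric $\frac12$-stable process plus a drift, so it has transition densities, and $\mu$ is the spectral measure of a Riesz kernel. The example therefore lies within the setting of [1].

With respect to $d\xi$, the integrand of (5) is of order $|\xi|^{-9/8}$ at infinity, while that of (1) is of order $|\xi|^{-7/8}$. Thus (P) has a random field solution although (1) fails. Without the drift, (5) reduces to (1) and there is no random field solution. In particular, for $H>1/2$ existence is not determined by the symmetrization of $X$.

## Appendix. The weak solution is well defined

We check that $k_{t,\varphi}\in\mathcal H$ for $\varphi\in\mathcal S$. If $k(s,\xi)$ vanishes for $s\notin[0,t]$, the definition of $Q$ gives

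$$
\|k\|^2\le t^{2H}\int\sup_s|k(s,\xi)|^2\,\mu(d\xi). \tag{10}
$$

The function $k=k_{t,\varphi}$ is continuous on $[0,t]\times\mathbb R^d$. It satisfies $k(s,-\xi)=\overline{k(s,\xi)}$ and $|k|\le(1+t)|\hat\varphi|$, and $\hat\varphi\in L^2(\mu)$. By (10) and dominated convergence, we may multiply $k$ by an even continuous cutoff in $\xi$ and so assume that it has compact support.

Now mollify in $\xi$ with an even, compactly supported mollifier, and replace the result by a step function in $s$. This approximates $k$ uniformly within a fixed compact set, hence in norm by (10). Each coefficient of the step function is smooth, compactly supported and Hermitian in $\xi$, so it equals $\hat\psi$ for some $\psi\in\mathcal S$. Therefore $k\in\mathcal H$.
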